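\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Sharp bounds on the composite and elementary natures of
$s$-wave resonances and of the $a_1(1260)$ meson}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive optimal bounds on the mixing of a compact core and a two-hadron
component in an $s$-wave resonance. The core is arbitrary, and outside it the
hadrons interact through any attractive superposition of exchange potentials.
For a pole at momentum $k$, the ratio of the two-hadron weight to the core
weight is at most $|\Im k|/|k|$, whatever the width and whatever the range and
strength of the force. A second bound treats the Weinberg-Tomozawa term as part
of the composite component. We apply both to the $a_1(1260)$, and we give a
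condition under which the nature of a resonance cannot change with $N_c$.
\end{abstract}

\maketitle

\section{Introduction}

A hadronic resonance can contain a compact configuration of quarks as well as
a configuration of two separate hadrons. For a shallow bound state the weights
of these elementary and composite components follow from scattering
data~\cite{Weinberg65}. For a resonance they are usually computed in a
particular model, and it is hard to tell how much of the answer would survive
a change of the interaction.

The $a_1(1260)$ is a standard example. It is regarded both as the chiral
partner of the $\rho$ meson~\cite{Weinberg67} and as a $\pi\rho$ resonance
generated by the Weinberg-Tomozawa (WT) interaction~\cite{Lutz,Roca}.
Nagahiro, Nawa, Ozaki, Jido and Hosaka~\cite{NNOJH} combined the two pictures
in a two-level problem and measured the mixing by the residues of the dressed
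propagators. They found comparable elementary and composite components, and
they showed that the dominant one can change with the number of colors $N_c$.
Their calculation uses a zero-range force and one elementary state of given
mass and coupling. As they noted, the residues are complex and can exceed
unity, and the physical states are not orthogonal.

Later work established a sum rule for the complex weights~\cite{HJH12,SHJ},
proposed real measures built from them~\cite{GuoOller,Sekihara16,KH}, and
related the change of nature to exceptional points~\cite{Nawa}. It also showed
that the residues depend on the choice of basis~\cite{NH13,NH14}. The result
closest to ours concerns resonances near threshold. If the effective range
expansion is truncated at order $k^2$, the compositeness $X$ and the
elementarity $Z=1-X$ of a pole at $k=|k|e^{-i\phi}$ obey~\cite{Hyodo13}
\begin{equation}
X=i\tan\phi\ ,\qquad\text{so that}\qquad |X|=|Z|\sin\phi\ .
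\label{eq:ERE}
\end{equation}
Kinugawa and Hyodo~\cite{KH} concluded from this that narrow $s$-wave
resonances near threshold are not composite dominant. They have also studied a
short-range force combined with the Coulomb force~\cite{KH26}.
Equation~(\ref{eq:ERE}) requires $|k|$ to be small compared with the inverse
range of the strong force. It cannot be relied on for the $a_1$, where $|k|$
is 200--400~MeV.

In this paper we prove that the second relation in Eq.~(\ref{eq:ERE}) is the
extreme case of an exact inequality. The inequality holds at any distance from
threshold, for any width and any number of elementary states, and for
attractive exchange forces of any range and strength. We also bound a true
probability and the overlap of two resonances. All three bounds follow from a
positivity property of exchange forces on the whole second Riemann sheet. We
then count the WT term as composite, in the spirit of Ref.~\cite{NNOJH}, and
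find the exact minimum of the elementary component at a given pole position.
Finally we discuss the consequences for the large $N_c$ classification.

\section{Formalism}
\label{sec:formalism}

\subsection{Model space}

Let $k$ be the relative momentum of two hadrons in the $s$ wave, and let
$E=k^2$. We regard $E$ as the eigenvalue of a Hermitian, time-reversal
invariant operator. Relativistic kinematics enters through
$\sqrt s=\sqrt{m_1^2+E}+\sqrt{m_2^2+E}$~\cite{Coester}.

A state consists of a core vector $\chi$ and a radial wave function $u(r)$ for
$r>R$, where $R\ge0$ is arbitrary. The core contains the elementary states and
everything else that happens at $r<R$, as in the $P$-matrix
approach~\cite{JaffeLow}. Outside the core,
\begin{equation}
-u''-W(r)\,u=k^2u\ ,\qquad
W(r)=\int_0^\infty e^{-\mu r}\,d\sigma(\mu)\ ,\qquad d\sigma\ge0\ ,
\label{eq:W}
\end{equation}
where $W$ is independent of energy, and $W(R)$ and $\int_R^\infty W\,dr$ are
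finite. We call such a potential an \emph{attractive exchange force}. Since
$e^{-Mr}/r=\int_M^\infty e^{-\mu r}d\mu$, the class contains, for $R>0$, every
sum of attractive Yukawa potentials. It also contains attractive tails $r^{-n}$
with $n>1$. For $R=0$ it contains the regularized forms
$(e^{-Mr}-e^{-\Lambda r})/r$ with $\Lambda>M$.

We need no model of the core. Hermiticity implies Green's identity for any two
solutions with eigenvalues $E_a$ and $E_b$,
\begin{equation}
(E_a-E_b^*)\,\langle\chi_b|\chi_a\rangle
=\left[u_b^{\prime *}u_a-u_b^*u_a'\right]_{r=R}\ ,
\label{eq:Green}
\end{equation}
and this is the property that we use. A simple example is a set of $n$ bare
levels with
\begin{equation}
\frac{u'(R)}{u(R)}=\tau_0+\sum_{i=1}^n\frac{g_i^2}{E-E_i}\ ,\qquad
\chi_i=\frac{g_i\,u(R)}{E-E_i}\ ,
\label{eq:levels}
\end{equation}
where $\tau_0$, $g_i$ and $E_i$ are real.

Put $\kappa=-ik$. For $\Im k>0$, let $F_\kappa(r)$ be the Jost solution of
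Eq.~(\ref{eq:W}), which behaves as $e^{-\kappa r}$ at large $r$, and define
\begin{equation}
L(k,r)=\frac{F_\kappa'(r)}{F_\kappa(r)}\ ,\qquad L(k)\equiv L(k,R)\ .
\end{equation}
The Wronskian of two such solutions gives the familiar relation
\begin{equation}
\int_R^\infty F_\kappa^2\,dr=F_\kappa(R)^2\,\frac{dL}{dE}\ .
\label{eq:norm}
\end{equation}
We show below that $L$ continues analytically to $\Re k>0$. A resonance is a
nonzero solution with $u'(R)=L(k)u(R)$ at a momentum
\begin{equation}
k=|k|e^{-i\phi}\ ,\qquad 0<\phi<\pi/2\ .
\end{equation}

Let $\chi_i$ be the components of $\chi$ in a real orthonormal basis. The
standard complex weights of the resonance~\cite{HJH12,SHJ} are then
\begin{equation}
z_i=\frac{\chi_i^2}{\cal N}\ ,\qquad
X=\frac{u(R)^2}{\cal N}\frac{dL}{dE}\ ,\qquad
{\cal N}=\sum_i\chi_i^2+u(R)^2\frac{dL}{dE}\ .
\label{eq:weights}
\end{equation}
Here $z_i$ is the residue of the dressed propagator of the $i$th core state,
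the counterpart of $z^{22}$ in Ref.~\cite{NNOJH}. The weight $X$ of the two
hadrons outside the core is defined by continuing Eq.~(\ref{eq:norm}). The sum
$\sum_i|z_i|=\|\chi\|^2/|{\cal N}|$ does not depend on the basis. The factor
${\cal N}$ cancels in ratios of weights, so these are defined also at a
multiple pole, where ${\cal N}=0$.

\subsection{Positivity on the second sheet}

For any real potential, $\Im L$ is positive in the first quadrant of the $k$
plane. In general this property is lost in the fourth quadrant, where the
resonances lie. For an attractive exchange force it persists.

\medskip\noindent
{\bf Lemma.} {\it For every attractive exchange force and every $r\ge R$, the
function $L(k,r)$ continues analytically from the first quadrant to the half
plane $\Re k>0$, and there}
\begin{equation}
\Im L(k,r)\ge\Re k\ .
\label{eq:lemma}
\end{equation}

A continuation with positive imaginary part is the characteristic property of
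reflectionless potentials~\cite{HMR}, so the lemma says that all attractive
exchange forces are reflectionless in that sense. The expansion in step~1
below is that of Martin~\cite{Martin}, who related $\sigma$ to the left-hand
discontinuity of the amplitude. Steps~2 and~3 turn the sign of $\sigma$ into a
sum of squares.

\medskip\noindent
{\it Proof.} A shift of $r$ preserves the form of $W$, so it is enough to take
$r=R=0$. We first treat a finite sum
\begin{equation}
W=\sum_{j\ge1}A_jx^j\ ,\qquad x=e^{-2\delta r}\ ,\qquad A_j\ge0\ ,\quad\delta>0\ .
\label{eq:finite}
\end{equation}

{\it 1. Poles of the Jost solution.} Write $F_\kappa=e^{-\kappa r}w$, so that
\begin{equation}
w''-2\kappa w'+Ww=0\ .
\label{eq:w}
\end{equation}
The series $w=\sum_{n\ge0}c_nx^n$ with $c_0=1$ is a solution if
\begin{equation}
4n\delta\,(\kappa+n\delta)\,c_n=-\sum_{j=1}^nA_jc_{n-j}\ .
\end{equation}
Let $D_\eta$ be the set where $|\kappa+n\delta|\ge\eta$ for all $n\ge1$. There
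$|c_n|$ is bounded by the $n$th Taylor coefficient of the entire function
$\exp[\sum_jA_jx^j/(4\delta\eta j)]$. The series and its $r$ derivatives
therefore converge uniformly on $D_\eta$. Each $c_n$ with $n\ge1$ tends to zero
at large $|\kappa|$, and hence
\begin{equation}
w\to1\ ,\quad w'\to0\qquad\text{uniformly as }|\kappa|\to\infty\text{ in }D_\eta\ .
\label{eq:asym}
\end{equation}

The coefficient $c_n$ has at most simple poles, at
$\kappa=-\delta,\dots,-n\delta$. By uniform convergence on small circles around
these points, $F_\kappa$ is meromorphic with at most simple poles at
$\kappa=-N\delta$, $N\ge1$. The residue at $-N\delta$ solves Eq.~(\ref{eq:W})
with $\kappa^2=N^2\delta^2$, and its series starts with the term
$(\Res c_N)\,e^{-N\delta r}$. It is thus a multiple of the decaying solution,
\begin{equation}
\Res_{\kappa=-N\delta}F_\kappa(r)=-d_N\,F_{N\delta}(r)\ ,\qquad
d_N\equiv-\Res_{\kappa=-N\delta}c_N\ .
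\label{eq:res}
\end{equation}

{\it 2. Sign of the residues.} The formal series $y=w'/w=\sum_{n\ge1}y_nx^n$
satisfies $y'+y^2-2\kappa y+W=0$, that is,
\begin{equation}
2(\kappa+n\delta)\,y_n=A_n+\sum_{j=1}^{n-1}y_jy_{n-j}\ .
\label{eq:Riccati}
\end{equation}
At $\kappa=-N\delta$ the factor $\kappa+n\delta$ is negative for all $n<N$. By
induction, $y_1,\dots,y_{N-1}$ are finite and nonpositive there. The right-hand
side for $n=N$ is then nonnegative, so $\Res y_N\ge0$. The coefficient of $x^N$
in $w'=yw$ gives
$-2N\delta\,c_N=y_N+\sum_{j=1}^{N-1}y_jc_{N-j}$, and the last sum is regular at
$\kappa=-N\delta$. Therefore
\begin{equation}
d_N=\frac{\Res y_N}{2N\delta}\ge0\qquad\text{for all }N\ .
\label{eq:sign}
\end{equation}

{\it 3. A sum of squares.} With all functions taken at $r=0$, define
\begin{equation}
I(t,\kappa)=\frac{F_tF_\kappa'-F_t'F_\kappa}{t^2-\kappa^2}=I(\kappa,t)\ ,\qquad
\Phi(t)=t\,I(t,\kappa)\,I(-t,\kappa^*)\ ,
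\end{equation}
where $\Im\kappa<0$ and, for the moment, $\Re\kappa\ne0$. The function
$I(t,\kappa)$ is regular at $t=\kappa$. At $t=-\kappa$ its numerator is the
constant Wronskian $-2\kappa$, so it has a pole with unit residue. Its other
poles follow from Eq.~(\ref{eq:res}). Since $F_{\kappa^*}=F_\kappa^*$, the
residues of $\Phi$ are
\begin{equation}
\begin{aligned}
&-\kappa\,I(\kappa,\kappa^*)&&\text{at }t=-\kappa\ ,\\
&-\kappa^*I(\kappa,\kappa^*)&&\text{at }t=\kappa^*\ ,\\
&N\delta\,d_N\,|I(N\delta,\kappa)|^2\quad&&\text{at each of }t=\pm N\delta\ .
\end{aligned}
\end{equation}
On the circles $|t|=(\ell+\frac12)\delta$ with integer $\ell\to\infty$,
Eq.~(\ref{eq:asym}) gives $t\Phi(t)\to-|F_\kappa|^2$ uniformly. The residues
therefore add up to $-|F_\kappa|^2$. From the definition of $I$ and
$\Im\kappa=-\Re k$ we also have
$(\kappa+\kappa^*)I(\kappa,\kappa^*)=\Im(F_\kappa^*F_\kappa')/\Re k$. Hence
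\begin{equation}
\frac{\Im(F_\kappa^*F_\kappa')}{\Re k}
=|F_\kappa|^2+2\delta\sum_{N=1}^\infty N\,d_N\,|I(N\delta,\kappa)|^2\ .
\label{eq:squares}
\end{equation}
By Eq.~(\ref{eq:sign}), $\Im(F_\kappa^*F_\kappa')\ge|F_\kappa|^2\Re k$, and this
inequality extends to $\Re\kappa=0$ by continuity. The meromorphic function $L$
thus satisfies Eq.~(\ref{eq:lemma}) wherever it is finite. It has no pole in
$\Re k>0$, because near a pole its imaginary part would take both signs.

{\it 4. General $\sigma$.} Discard the part of $\sigma$ with $\mu>1/\delta$ and
round each remaining $\mu$ up to a multiple of $2\delta$. The resulting
$W_\delta$ has the form (\ref{eq:finite}), obeys $0\le W_\delta\le W$, and tends
to $W$ pointwise as $\delta\to0$. Hence $\int|W-W_\delta|\,dr\to0$. For
$\Re\kappa>0$ we have the Volterra equations
\begin{equation}
w(r)=1-\int_r^\infty\frac{1-e^{-2\kappa(r'-r)}}{2\kappa}\,Ww\,dr'\ ,\qquad
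w'(r)=\int_r^\infty e^{-2\kappa(r'-r)}\,Ww\,dr'\ .
\label{eq:Volterra}
\end{equation}
Their kernels are bounded, so $w$ and $w'$ converge as $\delta\to0$. In the
first quadrant of $k$ we have $F_\kappa(0)\ne0$, since the Dirichlet problem has
no complex eigenvalue. Thus $L_\delta\to L$ there. The functions
$L_\delta-ik$ have nonnegative imaginary parts in $\Re k>0$ and so form a normal
family. By Vitali's theorem they converge in the whole half plane. The limit
gives the continuation of $L$, and it obeys Eq.~(\ref{eq:lemma}).
\hfill$\square$

\subsection{Bounds on the mixing}

We use three classical properties of a function $H(k)$ that is analytic with
$\Im H\ge0$ in $\Re k>0$~\cite{Donoghue}.
\begin{itemize}
\item[(H1)] $|dH/dk|\le\Im H/\Re k$ (the Schwarz-Pick inequality).
\item[(H2)] For any points $k_a$, the matrix
$[H(k_a)-H(k_b)^*]/[i(k_a+k_b^*)]$ is positive semidefinite.
\item[(H3)] If $H$ has a simple pole on the imaginary axis, then $H$ minus the
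pole term still has a nonnegative imaginary part.
\end{itemize}

\medskip\noindent
{\bf Theorem 1.} {\it Take any core and any attractive exchange force.

(i) Every resonance satisfies
\begin{equation}
|X|\le\sin\phi\,\sum_i|z_i|\ ,\qquad\text{that is,}\qquad
P_{\rm core}\equiv\frac{\sum_i|z_i|}{|X|+\sum_i|z_i|}
\ge\frac1{1+\sin\phi}>\frac12\ .
\label{eq:main}
\end{equation}

(ii) The probability of finding the decaying state in the core, given that it
is found within a distance $r\ge R$, satisfies
\begin{equation}
\frac{\|\chi\|^2}{\|\chi\|^2+\int_R^r|u|^2dr'}\ge e^{-2|\Im k|(r-R)}\ .
\label{eq:Born}
\end{equation}

(iii) The core vectors of resonances with distinct momenta are linearly
independent, so a core with $n$ levels has at most $n$ such resonances. Any two
of them satisfy
\begin{equation}
\frac{|\langle\chi_b|\chi_a\rangle|}{\|\chi_a\|\,\|\chi_b\|}
\le\epsilon_{ab}\equiv\frac{2\sqrt{\Im k_a\,\Im k_b}}{|k_a-k_b^*|}\ .
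\label{eq:overlap}
\end{equation}
The three bounds are attained when $W=0$.}

\medskip\noindent
{\it Proof.} For a single resonance, Eq.~(\ref{eq:Green}) reads
\begin{equation}
2\,\Re k\,|\Im k|\;\|\chi\|^2=\Im L(k)\,|u(R)|^2\ .
\label{eq:flux}
\end{equation}
If $u(R)$ vanished, the whole solution would vanish, so we may set $u(R)=1$.

(i) The lemma allows us to apply (H1) to $L$ at the resonance. With
Eq.~(\ref{eq:flux}) this gives
\begin{equation}
\left|\frac{dL}{dE}\right|=\frac1{2|k|}\left|\frac{dL}{dk}\right|
\le\frac{\Im L}{2|k|\Re k}=\|\chi\|^2\sin\phi\ ,
\end{equation}
which is Eq.~(\ref{eq:main}).

(ii) The solution with $u'(R)=L(k)u(R)$ obeys $u'(r)=L(k,r)u(r)$ in the first
quadrant, and therefore in the whole half plane. Let
$N(r)=\|\chi\|^2+\int_R^r|u|^2dr'$. Extending Green's identity from $R$ to $r$
and using the lemma, we find
\begin{equation}
2\,\Re k\,|\Im k|\,N(r)=\Im L(k,r)\,|u(r)|^2\ge\Re k\;N'(r)\ .
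\end{equation}
Integration gives Eq.~(\ref{eq:Born}).

(iii) Equation~(\ref{eq:Green}) gives
$\langle\chi_b|\chi_a\rangle=B_{ab}C_{ab}$, where
\begin{equation}
B_{ab}=\frac{L(k_a)-L(k_b)^*}{i(k_a+k_b^*)}\ ,\qquad
C_{ab}=\frac1{i(k_a-k_b^*)}=\int_0^\infty e^{-ik_at}\,(e^{-ik_bt})^*\,dt\ .
\end{equation}
The matrix $C$ is positive definite, being the Gram matrix of distinct
exponentials. By (H2) applied to $L-ik$, the matrix with entries $B_{ab}-1$ is
positive semidefinite. By Schur's product theorem, so is the matrix with entries
$(B_{ab}-1)C_{ab}$. The Gram matrix of the $\chi_a$ is the sum of this matrix
and $C$, and is therefore positive definite. Equation~(\ref{eq:overlap}) follows
from $|B_{ab}|^2\le B_{aa}B_{bb}$.

For $W=0$ we have $L=ik$, and each estimate above is an equality.
\hfill$\square$

\medskip
One level in Eq.~(\ref{eq:levels}), with suitable $\tau_0$ and $g_1$, places a
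pole at any prescribed $k$ when $W=0$. Bounds (i) and (ii) therefore cannot be
improved at any pole position. The form of the force is essential. An attractive
square well, for instance, has resonance poles with no core at
all~\cite{Nussenzveig}, and so can a potential with a barrier.

The fraction $P_{\rm core}$ uses absolute values of the weights, as in
Ref.~\cite{Sekihara16}. Part (ii) needs no such convention. It says that the
probability outside the core, relative to that inside, never exceeds that of
freely escaping decay products.

Part (iii) controls the loss of orthogonality noted in Ref.~\cite{NNOJH}.
Suppose that the core has two levels, and let
$p_a=|\chi_{a,1}|^2/\|\chi_a\|^2$ be the probability of the first one in the
core of resonance $a$. The sum of the projectors on $\chi_a$ and $\chi_b$ has
eigenvalues $1\pm$ their normalized overlap. Hence
\begin{equation}
|p_a+p_b-1|\le\epsilon_{ab}\ ,
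\label{eq:twolevel}
\end{equation}
which replaces the sum rule $p_a+p_b=1$ of two stable levels.

Part (i) extends to several open $s$-wave channels with $k_j^2=E-\Delta_j$ and
$\Re k_j>0>\Im k_j$, provided that each has an attractive exchange force and
that they couple only through the core. Equation~(\ref{eq:flux}) becomes
$|\Im E|\,\|\chi\|^2=\sum_j\Im L_j\,|u_j(R)|^2$. Applying (H1) to each term
gives $\sum_j|X_j|/\sin\phi_j\le\sum_i|z_i|$.

\section{Application to the $a_1(1260)$ system}
\label{sec:a1}

Theorem~1 assigns all short-distance dynamics to the core, including the WT
contact term. In Ref.~\cite{NNOJH}, however, the WT term is the source of the
composite state. We now separate it from the elementary states and ask how
small their weight can be.

We take a single $\pi\rho$ channel with a stable $\rho$, set $R=0$, and
normalize the amplitude by $S=1-2ikT$. In this normalization the WT term of
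Refs.~\cite{Roca,NNOJH} is
\begin{equation}
v_{\rm WT}=-\frac{3s-2(m_\rho^2+m_\pi^2)-(m_\rho^2-m_\pi^2)^2/s}{32\pi f_\pi^2\sqrt s}
=-\frac{E+2\omega_\pi\omega_\rho}{8\pi f_\pi^2\sqrt s}\ ,
\label{eq:WT}
\end{equation}
where $\omega_\pi$ and $\omega_\rho$ are the center-of-mass energies. Its
derivative is
\begin{equation}
\frac{dv_{\rm WT}}{dE}
=-\frac{m_\rho^2+m_\pi^2+\frac32E}{8\pi f_\pi^2\,\omega_\pi\omega_\rho\sqrt s}\ .
\label{eq:dWT}
\end{equation}
We allow the short-range interaction
\begin{equation}
v(E)=v_{\rm WT}(E)+c+\sum_{i=1}^n\frac{g_i^2}{E-E_i}\ ,
\label{eq:v}
\end{equation}
with any $n$ and any real $c$, $g_i$ and $E_i$. The elementary fields are
defined by having constant vertices. Some such choice is needed to give their
residues a meaning~\cite{NH14}.

To add an exchange force we use the natural renormalization
condition~\cite{HJH08} adopted in Ref.~\cite{NNOJH}. It requires the loop
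function to vanish at $\sqrt s=m_\rho$, which is the point $k=i\kappa_0$ with
$\kappa_0^2=m_\pi^2-m_\pi^4/(4m_\rho^2)$. Let ${\cal F}=F_{\kappa_0}(0)$. This
number is real, and we assume that it is nonzero, which excludes only a bound
state of $W$ exactly at the matching point. The interaction (\ref{eq:v}) is
represented by the boundary condition
$u'(0)/u(0)=L(i\kappa_0)-1/({\cal F}^2v)$. Inserting $u=F_{-\kappa}-SF_\kappa$
gives
\begin{equation}
T=T_W+\frac{{\cal F}^2}{F_\kappa(0)^2}\,\frac{v}{1-vG}\ ,\qquad
G(k)={\cal F}^2\left[L(i\kappa_0)-L(k)\right]\ ,
\label{eq:T}
\end{equation}
where $T_W$ is the amplitude of $W$ alone. At the matching point $T-T_W=v$ for
every $W$, which fixes the normalization of the WT term. For $W=0$ the loop
function is $G_0=-\kappa_0-ik$.

The resonances are the solutions of $vG=1$. Let $\gamma^2$ be the residue in $E$
of $v/(1-vG)$. Then $X+Y+\sum_iz_i=1$, with
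\begin{equation}
X=-\gamma^2\frac{dG}{dE}\ ,\qquad
Y=-\gamma^2G^2\,\frac{dv_{\rm WT}}{dE}\ ,\qquad
z_i=\frac{\gamma^2G^2g_i^2}{(E-E_i)^2}\ .
\label{eq:XYZ}
\end{equation}
The term $Y$ comes from the energy dependence of the WT interaction and is
usually included in the elementarity~\cite{HJH12,SHJ}. We count it as
composite, which is the less favorable choice for a lower bound on
\begin{equation}
P_{\rm el}=\frac{\sum_i|z_i|}{|X|+|Y|+\sum_i|z_i|}\ .
\end{equation}
The bound involves three numbers that are fixed by the pole position, the meson
masses and $f_\pi$:
\begin{equation}
K_0=\frac{\Re k}{|k-i\kappa_0|^2}\ ,\qquad
\alpha=\Im v_{\rm WT}\ ,\qquad
\beta=\left|\Im E\;\frac{dv_{\rm WT}}{dE}\right|\ .
\label{eq:numbers}
\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that $0\le\alpha<K_0$ at a given pole position.
For every attractive exchange force and every interaction (\ref{eq:v}) that
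together produce this pole,
\begin{equation}
P_{\rm el}\ge\frac{K_0-\alpha}{K_0(1+\sin\phi)-\alpha+\beta}\ .
\label{eq:el}
\end{equation}
The bound is attained with $W=0$ and one elementary state.}

\medskip\noindent
{\it Proof.} By the lemma $\Im G<0$ in $\Re k>0$, so $1/G$ is analytic there
with a positive imaginary part. Let $K=\Im(1/G)$ at the pole. We first show that
$K\ge K_0$.

Take $\kappa=\kappa_0$ in Eq.~(\ref{eq:w}). If $W$ is not identically zero, then
$W>0$ and $W'\le0$. Sonin's function $Q=w^2+w'^2/W$ then satisfies
\begin{equation}
Q'=w'^2\left(\frac{4\kappa_0}{W}-\frac{W'}{W^2}\right)\ge0\ .
\end{equation}
Equation~(\ref{eq:Volterra}) gives $|w'(r)|\le W(r)\sup|w|/(2\kappa_0)$, so
$Q\to1$ at large $r$. Thus $w^2\le1$ everywhere, and
\begin{equation}
0<\zeta\equiv2\kappa_0\int_0^\infty F_{\kappa_0}^2\,dr\le1\ .
\end{equation}
For $W=0$ we have $\zeta=1$. By Eq.~(\ref{eq:norm}), $dG/dk=-i\zeta$ at
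$k=i\kappa_0$, so the pole term of $1/G$ at this point is $1/(\zeta G_0)$.
Property (H3) now gives
\begin{equation}
K\ge\frac1\zeta\,\Im\frac1{G_0}=\frac{K_0}{\zeta}\ge K_0\ .
\end{equation}

Next we measure the weights (\ref{eq:XYZ}) in the unit
$U=|\gamma G|^2/|\Im E|$. The imaginary part of the pole condition $1/G=v$ gives
$\sum_i|z_i|=(K-\alpha)U$. By definition $|Y|=\beta U$. Property (H1) applied to
$1/G$ gives $|X|\le KU\sin\phi$. Therefore
\begin{equation}
\frac{|X|+|Y|}{\sum_i|z_i|}\le\frac{K\sin\phi+\beta}{K-\alpha}
\le\frac{K_0\sin\phi+\beta}{K_0-\alpha}\ ,
\end{equation}
since the middle expression is nonincreasing in $K$ when $\alpha\ge0$. This is
Eq.~(\ref{eq:el}).

For $W=0$ both steps are equalities. The pole is then produced by one state with
any real $E_1$, if we choose $g_1^2=(K_0-\alpha)|E-E_1|^2/|\Im E|$ and fix $c$
from the real part of $1/G_0=v$.
\hfill$\square$

\section{Numerical results}

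\subsection{Nature of the $a_1(1260)$ meson}

Table~\ref{tab:a1} gives the bounds for $m_\pi=138$~MeV, $m_\rho=776$~MeV and
$f_\pi=92.4$~MeV. Its entries follow by direct substitution in
Eqs.~(\ref{eq:main}), (\ref{eq:WT}), (\ref{eq:dWT}), (\ref{eq:numbers}) and
(\ref{eq:el}).

\begin{table}[h]
\caption{Lower bounds, rounded down, at three pole positions. The first row is
the physical $a_1$ pole of Ref.~\cite{NNOJH}. The second is the central value
extracted from $\tau$ decay~\cite{JPAC}. The third is the purely composite pole
of Ref.~\cite{NNOJH}, included as a check. The values of $\sqrt s$ and $k$ are
in MeV, and those of $K_0$, $\alpha$ and $\beta$ are in GeV$^{-1}$.
\label{tab:a1}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\sqrt s$&$k$&$\sin\phi$&$P_{\rm core}\ge$&$K_0$&$\alpha$&$\beta$&$P_{\rm el}\ge$\\
\hline
$1033-107i$&$200-98i$&0.439&0.69&2.098&0.625&0.588&0.49\\
$1209-288i$&$356-209i$&0.507&0.66&1.441&1.410&1.224&0.01\\
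$1012-221i$&$205-192i$&0.683&0.59&1.362&1.285&1.010&0.03
\end{tabular}
\end{ruledtabular}
\end{table}

The bound on $P_{\rm core}$ is almost the same in the first two rows, although
the widths differ by more than a factor of two. At either position, a $\pi\rho$
pair outside the core carries at most about one third of the weight.

At the pole of Ref.~\cite{NNOJH}, the elementary states alone carry at least
49\% of the weight. That work found comparable components for one set of
parameters. Within the class of Sec.~\ref{sec:a1}, a comparable elementary
component is the minimum over all numbers, masses and couplings of elementary
states and over all attractive exchange forces.

At the broader pole of Ref.~\cite{JPAC}, the minimum of $P_{\rm el}$ is below
2\%. Since the bound is attained, this pole can be reproduced almost entirely by
the WT term and a constant. A dominant core is therefore required at both
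positions, but a large share of explicit elementary states is required only at
the narrower one.

Our $W=0$ model is not identical to that of Ref.~\cite{NNOJH}. It has the same
WT term, phase space and matching point, but it differs in the real part of the
loop function and in the energy dependence of the elementary vertex. Two
comparisons indicate that the difference in the loop function is small here.
First, the total potential of Ref.~\cite{NNOJH} at its physical pole, divided by
$8\pi\sqrt s$, has imaginary part 2.06~GeV$^{-1}$, close to
$K_0=2.10$~GeV$^{-1}$. Second, at the purely composite pole, where that model
has no elementary component, Eq.~(\ref{eq:el}) gives only 0.038.

\subsection{$N_c$ dependence and the classification test}

The usual large $N_c$ scaling multiplies a meson-meson potential by $3/N_c$.
This preserves the class (\ref{eq:W}), so Theorem~1 holds along the whole pole
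trajectory, however the core depends on $N_c$.

Suppose first that the core has one level. By part (iii) there is at most one
resonance at each $N_c$. By part (i), $|X/z_1|\le\sin\phi<1$. Hence
${\cal N}\ne0$, the pole is simple, and $z_1=1/(1+X/z_1)$ obeys
\begin{equation}
\Re z_1\ge\frac1{1+\sin\phi}>\frac12\ .
\end{equation}
An interchange of two resonance trajectories, an exceptional point at complex
$E$, and a crossing of $|X|$ and $|z_1|$ are then all excluded. If the level
becomes a narrow resonance at large $N_c$, uniqueness implies that any
trajectory which stays in the open fourth quadrant ends on it. In this case the
large $N_c$ test agrees with the dominant component at $N_c=3$, for any strength
of the force. The statement does not apply to bound or virtual states.

Within our class, a change of nature such as that found in
Refs.~\cite{NNOJH,Nawa} thus requires a second compact level. A contact
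attraction that grows with energy supplies one. To see this, replace
$v_{\rm WT}$ in Eq.~(\ref{eq:v}) by a linear term $-\lambda E$ with $\lambda>0$.
The boundary condition then satisfies Eq.~(\ref{eq:Green}) with
\begin{equation}
\chi=\frac{u(0)}{{\cal F}v}
\left(\sqrt\lambda\,,\ \frac{g_1}{E-E_1}\,,\dots,\frac{g_n}{E-E_n}\right)\ .
\end{equation}
The extra component corresponds to the infinitely heavy fictitious particle of
Ref.~\cite{NH14}. With one elementary state there are now at most two
resonances, the number found in Ref.~\cite{NNOJH}. As $N_c$ varies, they can
exchange the two compact components, subject to Eq.~(\ref{eq:twolevel}). In
neither of them does the exterior two-hadron component reach half of the weight.

\section{Conclusion}

We have shown that attractive exchange forces satisfy $\Im L\ge\Re k$ throughout
the half plane $\Re k>0$. It follows that an $s$-wave resonance obeys
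$|X|\le\sin\phi\sum_i|z_i|$ for any core and for any range and strength of the
force. The relation known from the effective range expansion is a case of
equality. We have also obtained optimal bounds on the probability of the core,
on the overlap of two resonances, and on the elementary weight in the presence
of the WT interaction.

For the $a_1(1260)$, the core carries at least 66\% of the weight at both
determinations of the pole considered here. At the pole of Ref.~\cite{NNOJH},
the elementary states carry at least 49\% even when the WT contribution is
counted as composite. With a single compact level, the nature of a resonance
cannot change with $N_c$.

The theorems are exact for the stated class of interactions. Their application
to the $a_1$ treats the $\rho$ as stable, as in Ref.~\cite{NNOJH}, and so omits
the three-pion cut and the exchange of a real pion. Repulsive or
energy-dependent forces outside the core and higher partial waves are not
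covered. Extending the bounds to these cases remains open.

\end{document}
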